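\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dx}{\,dx}
\newcommand{\osc}{[\log\M]_{\operatorname{BMO}_{R_0}(\R^n)}}

\title[Measure data and matrix-valued weight]{A Short Proof of the Gradient Estimate for Quasilinear Elliptic Equations with Measure Data and Matrix-Valued Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the local Calder\'on-Zygmund estimate of Byun, Li and Youn for $p$-Laplace equations with measure data and a degenerate matrix-valued weight $\M$. It keeps the threshold $\kappa/q$ for the BMO seminorm of $\log\M$, and it uses no earlier Calder\'on-Zygmund theorem and no weighted Sobolev inequality. The threshold comes from the maximum principle for the gradient of the frozen equation, which allows us to compare super-level sets at heights in ratio $1+O(1/q)$. One of the lemmas also gives the existence of a SOLA in a few lines.
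\end{abstract}

\maketitle

\section{Introduction}
We consider the measure data problem
\begin{equation}\label{eq}
\left\{\begin{aligned}
-\dv\big(|\M(x)Du|^{p-2}\M^2(x)Du\big)&=\mu&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
in a bounded domain $\Omega\subset\R^n$, $n\ge2$. The datum $\mu$ is a finite signed Radon measure, extended by zero to $\R^n$, and
\begin{equation}\label{p}
2-\tfrac1n<p\le n .
\end{equation}
The weight $\M:\R^n\to\R^{n\times n}$ is symmetric and positive definite, and $|\M|\,|\M^{-1}|\le\Lambda$ a.e.\ in the spectral norm. With $\omega=|\M|$, this says that $\Lambda^{-1}\omega|\xi|\le|\M\xi|\le\omega|\xi|$ for all $\xi\in\R^n$.

For $\M=\mathrm{Id}$, solutions were constructed by approximation by Boccardo and Gallou\"et \cite{BG89,BG92}. The work of Mingione \cite{Min07,Min10} and Phuc \cite{Phuc} shows that the integrability of $Du$ is governed by the fractional maximal function
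\[
\mathcal M_1(\mu)(x)=\sup_{r>0}\frac{r\,|\mu|(B_r(x))}{|B_r(x)|}.
\]

For degenerate weights, H\"older regularity goes back to Fabes, Kenig and Serapioni \cite{FKS}. Balci, Diening, Giova and Passarelli di Napoli \cite{BDGP} obtained $L^q$ gradient estimates for data in divergence form when $\log\M$ has BMO seminorm at most $\kappa/q$, and showed that the order $1/q$ is optimal. Global estimates are in \cite{BBDL}. We use the seminorm
\[
\osc=\sup_{y\in\R^n,\ 0<r\le R_0}\fint_{B_r(y)}\big|\log\M-\langle\log\M\rangle_{B_r(y)}\big|\dx ,
\]
where $\langle\cdot\rangle_B$ is the mean over $B$. Byun, Li and Youn \cite{BLY} recently brought the two theories together, for the following notion of solution. The weighted spaces are recalled in Section~\ref{s2}.

\begin{defi}\label{sola}
A distributional solution $u\in W^{1,\max\{1,p-1\}}_{0,\omega^{p'}}(\Omega)$ of \eqref{eq} is a SOLA if it is the limit in this space of weak solutions $u_k\in W^{1,p}_{0,\omega}(\Omega)$ with data $\mu_k\in L^\infty(\Omega)$, where $\mu_k\rightharpoonup\mu$ as measures and $\limsup_k|\mu_k|(V)\le|\mu|(\overline V)$ for all open $V\Subset\Omega$.
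\end{defi}

We give new proofs of both of their theorems. The second is the main one.

\begin{theo}[\cite{BLY}]\label{exist}
Under \eqref{p}, there is $\kappa_0=\kappa_0(n,p,\Lambda)>0$ such that \eqref{eq} has a SOLA whenever $\osc\le\kappa_0$ for some $R_0>0$.
\end{theo}

\begin{theo}[\cite{BLY}]\label{main}
Under \eqref{p}, there is $\kappa=\kappa(n,p,\Lambda)>0$ with the following property. If $1<q<\infty$ and $\osc<\kappa/q$, then every SOLA $u$ to \eqref{eq} satisfies
\begin{equation}\label{est}
\fint_{B_R}\big(|\M|^{\frac1{p-1}}|\M Du|\big)^q\dx\le c\Big(\fint_{B_{2R}}|\M|^{\frac1{p-1}}|\M Du|\dx\Big)^q+c\fint_{B_{2R}}\mathcal M_1(\mu)^{\frac q{p-1}}\dx
\end{equation}
on all balls $B_{2R}\Subset\Omega$ with $2R\le R_0$, where $c=c(n,p,q,\Lambda)$.
\end{theo}

The proof in \cite{BLY} takes the threshold $\kappa/q$ from the Calder\'on-Zygmund theorem \cite[Theorem 2]{BDGP}. That theorem rests on oscillation decay estimates, sharp maximal functions and the Fefferman--Stein inequality. On top of it, \cite{BLY} proves a comparison estimate above $L^1$ with a weighted Sobolev--Poincar\'e inequality, separately for $p\ge2$ and $p<2$. An iteration then gives a reverse H\"older inequality for $u$, which brings the comparison back to $L^1$. A covering argument and a second iteration finish the proof. Of all this we keep only the scheme of comparison and covering, thanks to two observations. Write $F=|\M|^{1/(p-1)}|\M Du|$.

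First, \emph{we stop on the mean of $(F-\lambda)_+$ instead of the mean of $F$.} If this mean is $\varepsilon\lambda$, the maximum principle bounds the gradient of the frozen solution by $(1+c\varepsilon)\lambda$, and not merely by $c\lambda$. For a weight with seminorm $\eta$, the integral $\int(F-\lambda)_+$ therefore drops by a factor $c\eta/\varepsilon$ when $\lambda$ grows by a factor $1+c\varepsilon$. With $\varepsilon=1/q$ we have $(1+c\varepsilon)^q\le e^c$, and the condition $\eta\le\kappa/q$ appears by itself. So the one covering argument that is needed for the measure also does the work of \cite[Theorem 2]{BDGP}.

Second, \emph{we estimate the monotonicity term rather than the gradient.} This term is controlled in some $L^s$, $s>1$, by an inequality whose constant does not involve the weight. The margin $s>1$ absorbs every power of $\omega$. The comparison then holds directly in $L^1$, for all $p$ in \eqref{p} at once.

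The ingredients are classical. The test function in Lemma~\ref{BG} is of Boccardo--Gallou\"et type and is also used in \cite{BLY}. The unweighted $L^1$ comparison for $p>2-\frac1n$ is due to Duzaar and Mingione \cite{DM}. Freezing at the logarithmic mean, with its John--Nirenberg and Gehring estimates, comes from \cite{BDGP}. The subsolution property in Lemma~\ref{max} goes back to Uhlenbeck \cite{Uh}, and De Giorgi estimates for truncated gradients were used for measure data in \cite{Min11}. The covering follows \cite{CP,AM}, localized by a power of the distance as in proofs of Gehring's lemma \cite[Chapter 6]{Giu}. An exponent inversely proportional to an oscillation is familiar from the Gurov--Reshetnyak lemma \cite{Boj}. Our contribution is Proposition~\ref{key} and the way it is used.

Section~\ref{s2} lists the tools. Section~\ref{s3} contains the basic inequality for measure data and the proof of Theorem~\ref{exist}. The local estimates are in Section~\ref{s4}, and Theorem~\ref{main} is proved in Section~\ref{s5}.

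\section{Preliminaries}\label{s2}
Unless stated otherwise, $c$ depends only on $n,p,\Lambda$, \emph{and not on $q$}. We write $tB$ for the concentric dilate of a ball $B$, and $s^*=ns/(n-s)$ for $s<n$. For a weight $\sigma$, the space $W^{1,s}_\sigma(U)$ consists of the $f\in W^{1,1}(U)$ with finite norm $\|\sigma f\|_s+\|\sigma Df\|_s$, and $W^{1,s}_{0,\sigma}(U)$ is the closure of $C_c^\infty(U)$ in it.

Let $A(z)=|z|^{p-2}z$, so that the flux in \eqref{eq} is $\M A(\M Du)$. For $z_1,z_2\in\R^n$, put
\[
S=|z_1|+|z_2|,\qquad j=j(z_1,z_2)=\langle A(z_1)-A(z_2),z_1-z_2\rangle^{1/p}.
\]
The standard continuity and monotonicity inequalities, valid for all $p>1$, are
\begin{equation}\label{mono}
|A(z_1)-A(z_2)|\le cS^{p-2}|z_1-z_2|,\qquad |z_1-z_2|^2\le c\,j^pS^{2-p}.
\end{equation}
Multiplying the second by $|z_1-z_2|^{2p-2}\le S^{2p-2}$ and taking $p$-th roots gives $|z_1-z_2|^2\le cjS$. Since $S\le2|z_1|+|z_1-z_2|$, we get
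\begin{equation}\label{mono2}
|z_1-z_2|\le c\big(j+\sqrt{j|z_1|}\big).
\end{equation}

\begin{lem}\label{weight}
Let $\osc\le\eta$, and let $B$ be a ball of radius at most $R_0$. Put $\M_B=\exp\langle\log\M\rangle_B$ and $b=|\log\M-\log\M_B|$. Then
\begin{equation}\label{w1}
|\M_B|\,|\M_B^{-1}|\le\Lambda,\qquad e^{-b}\le\frac{\omega}{|\M_B|}\le e^b,\qquad|\M-\M_B|\le be^b|\M_B|.
\end{equation}
If $t\ge1$ and $\eta$ is small in terms of $n$ and $t$, then
\begin{equation}\label{w2}
\fint_Be^{tb}\dx\le c(n,t),\qquad\Big(\fint_B(be^{tb})^t\dx\Big)^{1/t}\le c(n,t)\,\eta .
\end{equation}
\end{lem}
\begin{proof}
The largest eigenvalue $\nu(X)$ of a symmetric matrix $X$ is convex and $1$-Lipschitz in $X$, and $|e^X|=e^{\nu(X)}$. The three claims in \eqref{w1} follow, in order, from Jensen's inequality for $\nu(X)+\nu(-X)$, the Lipschitz bound, and the identity $e^X-e^Y=\int_0^1e^{\tau X}(X-Y)e^{(1-\tau)Y}d\tau$. The John--Nirenberg inequality \cite{JN}, applied to the entries of $\log\M$, gives $\fint_Be^{\gamma b/\eta}\dx\le c(n)$ with $\gamma=\gamma(n)>0$. This implies \eqref{w2} when $\eta\le\gamma/(2t^2)$.
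\end{proof}

We use \eqref{w2} only for finitely many $t$, determined by $n,p,\Lambda$. From now on we assume
\[
\osc\le\eta\le\eta_0(n,p,\Lambda)\le1,
\]
with $\eta_0$ small enough for all these $t$. By H\"older's inequality, we may then insert or remove a fixed power of $\omega/|\M_B|$ in a norm on $B$, at the cost of a fixed small loss in the exponent. The same holds for powers of $\omega$ on $\Omega$, which is covered by finitely many such balls; the constants then depend on $\M$ and $\Omega$. In particular, the ordinary Sobolev inequality gives $\|\omega f\|_p\le C\|\omega Df\|_p$ on $W^{1,p}_{0,\omega}$. Hence the Dirichlet problems with bounded data below are solvable by minimization.

We quote two more classical results.

\begin{lem}[Gehring; {\cite[Theorem 6.6 and Remark 6.12]{Giu}}]\label{Geh}
Let $0\le f\in L^p(B_1)$ and $1\le s<p$. Suppose $(\fint_Bf^p)^{1/p}\le K(\fint_{2B}f^s)^{1/s}$ whenever $2B\subset B_1$. Then $\|f\|_{L^{\bar p}(B_{1/2})}\le c\,(\int_{B_1}f^{1/2})^2$, where $\bar p>p$ and $c$ depend only on $n,p,s,K$.
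\end{lem}

\begin{lem}[De Giorgi--Moser; {\cite[Theorem 4.1]{HL}}]\label{DGM}
Let $f\in W^{1,2}_{\rm loc}(B_\rho)$ satisfy $\dv(a(x)Df)\ge0$, with $a$ bounded and uniformly elliptic. Then $\sup_{B_{\rho/2}}f_+\le c\fint_{B_\rho}f_+\dx$, where $c$ depends only on $n$ and the ellipticity constants.
\end{lem}

\section{Proof of Theorem~\ref{exist}}\label{s3}
The following lemma is the only part of this section that is needed for Theorem~\ref{main}.

\begin{lem}\label{BG}
Let $U$ be bounded and open. For $i=1,2$, let $u_i\in W^{1,p}_\omega(U)$ solve $-\dv(\M A(\M Du_i))=\mu_i\in L^\infty(U)$, and suppose $w=u_1-u_2\in W^{1,p}_{0,\omega}(U)$. If $1\le s<p$ and $\max\{1,\frac s{p-s}\}<t<\infty$, then $j=j(\M Du_1,\M Du_2)$ satisfies
\[
\|j\|_{L^s(U)}^p\le c(p,s,t,|U|)\,\|\mu_1-\mu_2\|_{L^1(U)}\|w\|_{L^t(U)}.
\]
\end{lem}
\begin{proof}
We may assume $0<\ell:=\|w\|_t<\infty$. Let $\xi=t(p-s)/s>1$. Test both equations with $\int_0^w(\ell+|\tau|)^{-\xi}d\tau$, whose modulus is at most $\ell^{1-\xi}/(\xi-1)$, and subtract. Together with H\"older's inequality, this gives
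\[
\|j\|_s^p\le\big\|\ell+|w|\big\|_t^{\xi}\int_U\frac{j^p}{(\ell+|w|)^\xi}\dx\le c\,\ell^\xi\,\ell^{1-\xi}\|\mu_1-\mu_2\|_1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exist}]
Take $\kappa_0=\eta_0$. By \eqref{p}, we can fix $s$ with $\max\{1,p-1\}<s<\frac{n(p-1)}{n-1}\le p$, and then $\frac s{p-s}<s^*$. Hence there are exponents $\sigma,t$ with
\[
\max\{1,p-1\}<\sigma<s,\qquad\max\{\sigma,\tfrac s{p-s}\}<t<\sigma^* .
\]
Let $\mu_k$ be mollifications of $\mu$, restricted to $\Omega$. They have the properties in Definition~\ref{sola}, and $\|\mu_k\|_1\le|\mu|(\Omega)$. Let $u_k\in W^{1,p}_{0,\omega}(\Omega)$ be the corresponding solutions. With $C$ independent of $k$, Lemma~\ref{BG} for the pair $(u_k,0)$ and the inequalities of Sobolev and H\"older give
\[
\|\M Du_k\|_s^p\le C\|u_k\|_t\le C\|Du_k\|_\sigma\le C\|\M Du_k\|_s .
\]
So all these norms are bounded. By Rellich's theorem in $W_0^{1,\sigma}(\Omega)$, a subsequence converges in $L^t$ to some $u$. Lemma~\ref{BG} for the pair $(u_k,u_l)$ now shows that $\|j(\M Du_k,\M Du_l)\|_s\to0$ as $k,l\to\infty$. By \eqref{mono2}, $\M Du_k$ is Cauchy in $L^s$.

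Since $\sigma<\min\{s,t,p\}$, H\"older's inequality shows that $u_k\to u$ in $W^{1,\sigma}_{0,\omega^{p'}}(\Omega)$. Moreover, $A(\M Du_k)\to A(\M Du)$ in $L^{s/(p-1)}$, and $s/(p-1)>1$. Thus the fluxes converge in $L^1$, and $u$ is a SOLA.
\end{proof}

\section{Reverse H\"older inequality and comparison estimates}\label{s4}
Write $F[f]=\omega^{1/(p-1)}|\M Df|$. In Lemmas~\ref{RH}--\ref{freeze} we work on the unit ball $B_1\Subset\Omega$. We assume that $R_0\ge1$ and that $\M_0:=\M_{B_1}$ has norm $1$, and we put $b=|\log\M-\log\M_0|$. Let $\bar u\in W^{1,p}_{0,\omega}(\Omega)$ solve \eqref{eq} with a datum $\bar\mu\in L^\infty(\Omega)$. Define $v$ and $h$ by
\begin{align*}
\dv(\M A(\M Dv))&=0\quad\text{in }B_1,& v&\in\bar u+W^{1,p}_{0,\omega}(B_1),\\
\dv(\M_0A(\M_0Dh))&=0\quad\text{in }B_{1/2},& h&\in v+W^{1,p}_0(B_{1/2}),
\end{align*}
and put $H=|\M_0Dh|$. The next lemma shows that $v\in W^{1,p}(B_{1/2})$, so $h$ is well defined.

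\subsection{Estimates for the homogeneous equations}

\begin{lem}\label{RH}
There is $p_0=p_0(n,p,\Lambda)>p$ such that $\|Dv\|_{L^{p_0}(B_{1/2})}\le c\int_{B_1}F[v]\dx$.
\end{lem}
\begin{proof}
Fix $1<p_1<p_2<p<p_1^*$. Let $B$ be a ball of radius $\rho$ with $2B\subset B_1$, and let $\zeta$ be a cutoff function between $B$ and $2B$. Test with $\zeta^p(v-\langle v\rangle_{2B})$. Then use H\"older's inequality, the ordinary Sobolev--Poincar\'e inequality, and H\"older's inequality again:
\begin{align*}
\Big(\fint_B|\omega Dv|^p\Big)^{\frac1p}&\le\frac c\rho\Big(\fint_{2B}\omega^p|v-\langle v\rangle_{2B}|^p\Big)^{\frac1p}
\le c\,|\M_{2B}|\Big(\fint_{2B}|Dv|^{p_1}\Big)^{\frac1{p_1}}\le c\Big(\fint_{2B}|\omega Dv|^{p_2}\Big)^{\frac1{p_2}}.
\end{align*}
By Lemma~\ref{Geh} and the Cauchy--Schwarz inequality,
\[
\|\omega Dv\|_{L^{\bar p}(B_{1/2})}\le c\Big(\int_{B_1}|\omega Dv|^{\frac12}\Big)^2\le c\int_{B_1}\omega^{-\frac1{p-1}}\int_{B_1}F[v]\le c\int_{B_1}F[v].
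\]
Take $p_0=(p+\bar p)/2$ and remove $\omega$ on the left by H\"older's inequality.
\end{proof}

\begin{lem}\label{max}
For $\ell\ge0$ and $0<\rho\le\frac12$, we have $\operatorname*{ess\,sup}_{B_{\rho/2}}(H^p-\ell)_+\le c\fint_{B_\rho}(H^p-\ell)_+\dx$.
\end{lem}
\begin{proof}
For $\tau>0$, let $h_\tau$ minimize $\int_{B_{1/2}}(\tau+|\M_0Df|^2)^{p/2}\dx$ among $f\in h+W_0^{1,p}(B_{1/2})$. This problem is nondegenerate, so $h_\tau$ is smooth in the interior \cite{LU,Lew}. As $\tau\to0$, the $h_\tau$ form a minimizing sequence for the problem with $\tau=0$. Hence $Dh_\tau\to Dh$ in $L^p$, by uniform convexity.

The function $g(y)=h_\tau(\M_0y)$ solves $\dv(m^{p-2}Dg)=0$, where $m=(\tau+|Dg|^2)^{1/2}$. Let $a=\mathrm{Id}+(p-2)m^{-2}Dg\otimes Dg$; its eigenvalues lie between $1$ and $p-1$. Differentiating the equation gives $\dv(m^{p-2}aDg_i)=0$ for $g_i=\partial_ig$. Since $Dm^p=p\,m^{p-2}\sum_ig_iDg_i$, it follows that
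\[
\dv(aDm^p)=p\,m^{p-2}\sum_i\langle aDg_i,Dg_i\rangle\ge0 .
\]
In the variable $x=\M_0y$, the function $(\tau+|\M_0Dh_\tau|^2)^{p/2}-\ell$ is thus a subsolution for the matrix $\M_0a\M_0$, whose ellipticity depends only on $p$ and $\Lambda$. Apply Lemma~\ref{DGM} and let $\tau\to0$.
\end{proof}

\subsection{Comparison estimates}
We first remove the datum, and then freeze the weight.

\begin{lem}\label{comp}
If $\fint_{B_1}F[\bar u]\dx\le3$ and $\|\bar\mu\|_{L^1(B_1)}\le2\eta^{2p}$, then $\int_{B_1}|F[\bar u]-F[v]|\dx\le c\eta$.
\end{lem}
\begin{proof}
Condition \eqref{p} gives $\frac1{p-1}<\frac n{n-1}$, so we can fix $s\in(1,p)$ with $\frac s{p-s}<\frac n{n-1}$. Let $w=\bar u-v$, $j=j(\M D\bar u,\M Dv)$ and $Y=\|j\|_{L^s(B_1)}<\infty$. By \eqref{mono2} and \eqref{w1},
\[
|Dw|+|F[\bar u]-F[v]|\le ce^{cb}|\M Dw|\le ce^{cb}\big(j+\sqrt{jF[\bar u]}\big).
\]
Since $s>1$, we have $\int_{B_1}e^{cb}j\dx\le cY$ by \eqref{w2}. With the Cauchy--Schwarz inequality, this gives
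\begin{equation}\label{Y}
\int_{B_1}\big(|Dw|+|F[\bar u]-F[v]|\big)\dx\le c\,(Y+\sqrt Y).
\end{equation}
Lemma~\ref{BG} with $t=\frac n{n-1}$ and the Sobolev inequality in $W_0^{1,1}(B_1)$ now yield $Y^p\le c\eta^{2p}(Y+\sqrt Y)$. As $p>1$, this forces first $Y\le c$ and then $Y\le c\eta^2$. Insert this in \eqref{Y}.
\end{proof}

\begin{lem}\label{freeze}
If $\int_{B_1}F[v]\dx\le c$, then $\int_{B_{1/2}}H^p\dx\le c$ and $\int_{B_{1/2}}\big|(F[v]-1)_+-(H-1)_+\big|\dx\le c\eta$.
\end{lem}
\begin{proof}
All integrals and norms are over $B_{1/2}$. Let $z_1=\M_0Dv$ and $z_2=\M_0Dh$, with $S$ and $j$ as in Section~\ref{s2}. Lemma~\ref{RH} and the minimality of $h$ give $\|z_1\|_{p_0}+\|S\|_p\le c$, which includes the first claim. By \eqref{w1}, \eqref{mono} and the bounds $\Lambda^{-1}|\xi|\le|\M\xi|+|\M_0\xi|\le2e^b|\xi|$,
\begin{equation}\label{err}
\big|F[v]-|z_1|\big|\le cbe^{cb}|z_1|,\qquad|\M A(\M Dv)-\M_0A(z_1)|\le cbe^{cb}|z_1|^{p-1}.
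\end{equation}
Since $p_0>p$, the flux $\M A(\M Dv)$ lies in $L^{p'}$. So, by density, we may test both equations with $v-h\in W_0^{1,p}(B_{1/2})$. Using \eqref{err}, \eqref{mono} and $|z_1|^{p-1}S^{1-p/2}\le(|z_1|^{p-1}S)^{1/2}$, we obtain
\[
\int j^p=\int\big\langle\M_0A(z_1)-\M A(\M Dv),Dv-Dh\big\rangle\le c\int be^{cb}\big(|z_1|^{p-1}S\big)^{\frac12}j^{\frac p2}.
\]
Apply the Cauchy--Schwarz inequality, and then H\"older's inequality with \eqref{w2}, noting that $\frac{p-1}{p_0}+\frac1p<1$:
\[
\int j^p\le c\int(be^{cb})^2|z_1|^{p-1}S\le c\eta^2 .
\]
By \eqref{mono} again,
\[
\big|(|z_1|-1)_+-(H-1)_+\big|\le\big||z_1|^p-|z_2|^p\big|\le pS^{p-1}|z_1-z_2|\le cS^{\frac p2}j^{\frac p2},
\]
and the right side has integral at most $c\eta$. Finally, $\int|F[v]-|z_1||\le c\eta$ by \eqref{err} and \eqref{w2}.
\end{proof}

The four lemmas combine into the only property of $u$ that Section~\ref{s5} uses.

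\begin{prop}\label{key}
Let $u$ be a SOLA, $F=F[u]$, and $\osc\le\eta$ with $0<\eta\le\eta_0$. Let $B\Subset\Omega$ be a ball of radius $r\le R_0$, let $\lambda>0$, and let $\eta\le\varepsilon\le1$. If
\[
\fint_B(F-\lambda)_+\dx\le\varepsilon\lambda\qquad\text{and}\qquad r^{1-n}|\mu|(\overline B)\le\eta^{2p}\lambda^{p-1},
\]
then, with $c_0=c_0(n,p,\Lambda)$,
\[
\fint_{\frac18B}\big(F-(1+c_0\varepsilon)\lambda\big)_+\dx\le c\,\eta\lambda .
\]
\end{prop}
\begin{proof}
Let $x_B$ be the center of $B$. Replace $\M$ by $\M(x_B+r\,\cdot)/|\M_B|$ and $u$ by $|\M_B|^{p'}u(x_B+r\,\cdot)/(r\lambda)$, and likewise each $u_k$. This divides $F$ by $\lambda$ and the mass of the datum by $r^{n-1}\lambda^{p-1}$. So we may assume $B=B_1$, $|\M_0|=1$ and $\lambda=1$.

By Definition~\ref{sola}, there is $k$ with $\fint_{B_1}|F-F[u_k]|\dx\le\eta$ and $\|\mu_k\|_{L^1(B_1)}\le2\eta^{2p}$. Take $\bar u=u_k$. Since $\fint_{B_1}F\dx\le2$, Lemma~\ref{comp} applies. It gives $\int_{B_1}F[v]\dx\le c$, so Lemma~\ref{freeze} applies too. Together they give
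\begin{equation}\label{FH}
\int_{B_{1/2}}\big|(F-1)_+-(H-1)_+\big|\dx\le c\eta .
\end{equation}
Lemma~\ref{max} with $\ell=0$ shows that $H\le c$ on $B_{1/4}$, and hence $(H^p-1)_+\le c(H-1)_+$ there. The same lemma with $\ell=1$, followed by \eqref{FH}, now gives
\[
(H-1)_+\le(H^p-1)_+\le c\int_{B_{1/4}}(H-1)_+\dx\le c(\varepsilon+\eta)\le c_0\varepsilon\quad\text{a.e.\ in }B_{1/8}.
\]
Therefore $(F-1-c_0\varepsilon)_+\le|(F-1)_+-(H-1)_+|$ on $B_{1/8}$, and \eqref{FH} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s5}
Let $F=F[u]\in L^1(\Omega)$ and $G=\mathcal M_1(\mu)^{1/(p-1)}$. We may assume $G\in L^q(B_{2R})$. With $\kappa\le\eta_0$ to be chosen, set
\[
\varepsilon=\frac1q,\qquad\eta=\frac\kappa q,\qquad T=(1+\varepsilon)(1+c_0\varepsilon),\qquad\text{so that}\quad T^q\le e^{1+c_0}.
\]
If $B$ has radius $r$ and $y\in B$, then $\overline B\subset B_{2r}(y)$, and so $r^{1-n}|\mu|(\overline B)\le c(n)G(y)^{p-1}$. Hence there is $N=N(n,p,\eta)\ge1$ such that, for all $\lambda>0$,
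\begin{equation}\label{N}
\fint_BNG\dx\le2\lambda\quad\Longrightarrow\quad r^{1-n}|\mu|(\overline B)\le\eta^{2p}\lambda^{p-1}.
\end{equation}
Let $d(x)=\operatorname{dist}(x,\R^n\setminus B_{2R})/(2R)\in[0,1]$. Define
\[
\Theta=d^n\max\{F,NG\},\qquad\Phi(\lambda)=\int_{\R^n}(\Theta-\lambda)_+\dx,\qquad\lambda_0=K\fint_{B_{2R}}\max\{F,NG\}\dx,
\]
where $\Theta=0$ outside $B_{2R}$, and $K=K(n,q)\ge1$ is fixed in the next lemma.

\subsection{Covering argument}

\begin{lem}\label{cover}
For $\lambda>\lambda_0$ there are countably many disjoint balls $B^i$ such that the $5B^i$ cover $\{\Theta>T\lambda\}$ up to a null set, $40B^i\Subset B_{2R}$, and
\[
\fint_{40B^i}(\Theta-\lambda)_+\dx\le\varepsilon\lambda=\fint_{B^i}(\Theta-\lambda)_+\dx,\qquad\sup_{40B^i}d^n\le(1+\varepsilon)\inf_{40B^i}d^n .
\]
\end{lem}
\begin{proof}
Let $x$ be a Lebesgue point of $\Theta$ with $\Theta(x)>T\lambda$. The mean of $(\Theta-\lambda)_+$ over $B_r(x)$ is continuous in $r$, exceeds $\varepsilon\lambda$ for small $r$, and tends to $0$ as $r\to\infty$. Let $r$ be the largest radius at which it equals $\varepsilon\lambda$. Since $d\le d(x)+r/(2R)$ on $B_r(x)$,
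\[
\varepsilon\lambda\le\fint_{B_r(x)}\Theta\dx\le\Big(1+\frac{2Rd(x)}r\Big)^n\frac{\lambda_0}K .
\]
Thus $2Rd(x)/r\ge(\varepsilon K)^{1/n}-1$. We choose $K=K(n,q)$ so large that $\delta=40r/(2Rd(x))$ satisfies $\delta<1$ and $(1+\delta)^n\le(1+\varepsilon)(1-\delta)^n$. On the closure of $B_{40r}(x)$ we have $|d-d(x)|\le\delta d(x)$, so $B_r(x)$ has all the properties required of $B^i$. Vitali's covering lemma selects the family.
\end{proof}

\subsection{Estimates on super-level sets}
Fix $\lambda>\lambda_0$ and one of the balls $B^i$. Put $\theta=\inf_{40B^i}d^n>0$. Since $\theta\max\{F,NG\}\le\Theta$ on $40B^i$,
\[
\fint_{40B^i}\Big(\max\{F,NG\}-\frac\lambda\theta\Big)_+\dx\le\varepsilon\,\frac\lambda\theta .
\]
By this and \eqref{N}, both hypotheses of Proposition~\ref{key} hold on $40B^i$ at the level $\lambda/\theta$. Multiply its conclusion by $(1+\varepsilon)\theta$, which is at least $d^n$ on $5B^i$. Since $\eta=\kappa\varepsilon$, we get
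\[
\int_{5B^i}(d^nF-T\lambda)_+\dx\le c\,\eta\lambda|B^i|=c\kappa\int_{B^i}(\Theta-\lambda)_+\dx .
\]
Sum over $i$, and use $(\Theta-T\lambda)_+\le(d^nF-T\lambda)_++(NG-\lambda)_+$ on $B_{2R}$. With $c_1=c_1(n,p,\Lambda)$, the result is
\begin{equation}\label{level}
\Phi(T\lambda)\le c_1\kappa\,\Phi(\lambda)+\int_{B_{2R}}(NG-\lambda)_+\dx\qquad\text{for all }\lambda>\lambda_0 .
\end{equation}

\subsection{Proof of the estimate \eqref{est}}
We now fix
\[
\kappa=\min\Big\{\eta_0,\ \frac1{2c_1e^{1+c_0}}\Big\}.
\]
This number depends only on $n,p,\Lambda$, and $c_1\kappa\le\frac12T^{1-q}$. Since $\Phi\le\|\Theta\|_1\le\lambda_0|B_{2R}|$ and $q>1$, the integral $I(L)=\int_0^L\lambda^{q-2}\Phi(\lambda)\,d\lambda$ is finite for every $L>0$. We use the identity
\[
\int_0^\infty\lambda^{q-2}(t-\lambda)_+\,d\lambda=\frac{t^q}{q(q-1)}\qquad(t\ge0).
\]
Applying the bound $\Phi\le\lambda_0|B_{2R}|$ for $\lambda\le\lambda_0$, and \eqref{level} for $\lambda>\lambda_0$, we find
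\[
T^{1-q}I(L)\le T^{1-q}I(TL)=\int_0^L\lambda^{q-2}\Phi(T\lambda)\,d\lambda
\le\frac{\lambda_0^q|B_{2R}|}{q-1}+\frac{T^{1-q}}2I(L)+\frac{N^q}{q(q-1)}\int_{B_{2R}}G^q\dx .
\]
Absorb the term with $I(L)$ and let $L\to\infty$. The same identity gives
\[
\fint_{B_{2R}}\Theta^q\dx\le c(n,p,q,\Lambda)\Big(\lambda_0^q+\fint_{B_{2R}}G^q\dx\Big).
\]
On $B_R$ we have $F\le2^n\Theta$. Also $\lambda_0\le K\fint_{B_{2R}}F\dx+KN(\fint_{B_{2R}}G^q\dx)^{1/q}$. This proves \eqref{est}.\qed

\end{document}
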